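\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Riemann-Hilbert problems and the Carleson condition]
{Matrix Riemann-Hilbert problems with and without the Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the contours on which the basic existence theorems for $n\times n$-matrix Riemann-Hilbert problems, $n\ge2$, are true. The small-norm theorem holds if and only if the contour is Carleson, even if only rational jump matrices are tested and rectifiability is not assumed. Its optimal constant is the reciprocal of the $L^2$-norm of the Cauchy projection. On every rectifiable non-Carleson contour, the Fredholm alternative fails for a generic continuous jump matrix. On the other hand, it holds on all rectifiable contours for jumps with modulus of continuity $\omega$ precisely when $\int_0^1\omega(t)^2t^{-2}dt<\infty$. We also show that, on each rectifiable contour, $n\le p$ is the exact range of the $L^p$-uniqueness theorem.
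\end{abstract}

\maketitle

\section{Introduction}
In a matrix Riemann-Hilbert (RH) problem, one is given a contour $\Gamma$ and an invertible $n\times n$ matrix $v(z)$ on $\Gamma$, and one looks for a matrix $m(z)$, analytic off $\Gamma$, such that $m_+=m_-v$ and $m(\infty)=I$. For $n\geq2$ there is no general solution formula, and existence is usually derived from one of two principles. The \emph{small-norm theorem} provides a solution when $v$ is uniformly close to $I$. The \emph{Fredholm alternative} provides one when the homogeneous problem has only the zero solution. Both are standard tools in the study of integrable systems and orthogonal polynomials \cite{D1999,DZ1993,Z1989}.

For piecewise smooth contours, these principles belong to the $L^p$-theory of \cite{DZ2002,Z1989} and to the factorization theory of \cite{CG1981,LS1987}. Their proofs use the boundedness of the Cauchy singular operator $\cS_\Gamma$, which by David's theorem \cite{D1984} is equivalent to the Carleson condition on $\Gamma$; the resulting operator theory is developed in \cite{BK1997}. Lenells \cite{L2014} built an $L^p$-RH theory on arbitrary Carleson jump contours. He proved uniqueness when $\det v=1$ and $n\le p$, and he proved the Fredholm alternative for $v=(I-w^-)^{-1}(I+w^+)$ with $w^\pm$ continuous and nilpotent. He also expressed the expectation that no larger class of contours supports a clean theory.

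David's theorem does not decide this question. It shows that the usual proofs break down on other contours, but the two principles are statements about solvability which make sense without $\cS_\Gamma$. For example, the scalar problem with a rational jump satisfying $|v-1|<1$ is solvable on any Jordan curve whatsoever.

The aim of this paper is to settle what happens when the Carleson condition is dropped. We prove the following for every $n\ge2$.
\begin{itemize}
\item A jump contour, rectifiable or not, admits a small-norm theorem if and only if it is Carleson. In that case the largest $\rho$ such that $\|v-I\|_\infty<\rho$ guarantees solvability is exactly $1/\|\cC_-\|$, where $\|\cC_-\|$ is the $L^2$-norm of the Cauchy projection (Theorem \ref{smallth} and Corollary \ref{radiuscor}). The counterexamples are rational, so the conclusion does not depend on a choice of function space.

\item The Fredholm alternative holds for all continuous $v$ with $\det v=1$ on a rectifiable contour if and only if the contour is Carleson. On any other rectifiable contour it fails for generic $v$, and also for arbitrarily small nilpotent $w^\pm$ (Theorem \ref{genericth}).

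\item The Carleson condition can be removed from the Fredholm alternative if $v$ has a modulus of continuity $\omega$ with $\int_0^1\omega(t)^2t^{-2}dt<\infty$, and for no other $\omega$ (Theorem \ref{omegath}).

\item The uniqueness theorem holds on every rectifiable contour if $n\le p$, and on none if $p<n$ (Theorem \ref{uniqueth}).
\end{itemize}
The first two results confirm the expectation of \cite{L2014} for continuous jumps. The last two carry the theory beyond Carleson contours.

The sufficiency of the Carleson condition in the first two results is known; what is new is the necessity and the exact constant. The closest earlier result known to us is due to Markus and Matsaev \cite{MM1994}. They found, on any noncircular simple closed contour, a positive definite matrix function without canonical factorization. After multiplication by a small constant, this says that the value $\rho=1$ characterizes circles. Corollary \ref{radiuscor} computes $\rho$ for every contour and shows that $2\times2$ matrices already determine it.

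The third result has its origin in the scalar theory. Dyn'kin \cite{Dy1979} and Salimov \cite{S1979} estimated Cauchy integrals on arbitrary rectifiable curves and identified the critical H\"older exponent $1/2$. Kats \cite{K1982} used Whitney extensions to solve scalar problems on rough curves, and later treated matrix problems of Fokas-Its-Kitaev type \cite{K2017}. We use Whitney extensions in the same way, and we claim no novelty for the scalar estimates behind Theorem \ref{omegath}.

The necessity proof rests on two observations. First, mere solvability for all small jumps forces an a priori bound on $m^{-1}m'$. Indeed, if this quantity were large at some point, a small rational perturbation of Schlesinger type (cf.\ \cite{JM1981}) would destroy solvability. Second, $\cS_\Gamma$ is antisymmetric with respect to $\int fg\,dz$. Its singular vectors therefore come in pairs, and each pair solves a homogeneous $2\times2$ RH problem.

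Section \ref{prelsec} fixes the setting and records the results that we quote. Section \ref{uniquesec} deals with uniqueness, Section \ref{smallsec} with the small-norm theorem, and Section \ref{fredholmsec} with the Fredholm alternative. Two geometric estimates are proved in Appendix \ref{app}.

\section{Preliminaries}\label{prelsec}
We write $|\cdot|$ for the Euclidean norm of a vector, the operator norm of a matrix, and the length of a set. Spaces $L^2$ of matrix-valued functions are formed with the Hilbert-Schmidt norm. The matrix units are $E_{jk}$, and $v^{-T}$ is the transpose of $v^{-1}$. The open disk with center $z$ and radius $r$ is $D(z,r)$, and $dA$ is area measure.

\subsection{Jump contours}
A compact connected set $\Gamma\subset\C$ is a \emph{jump contour} if:
\begin{enumerate}[$(a)$]
\item $\Gamma$ is a finite union of oriented closed arcs which meet only at their endpoints, called the \emph{vertices};
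\item $D=\hat\C\setminus\Gamma$ has finitely many components, each bounded by a Jordan curve;
\item $D$ is the disjoint union of open sets $D_+$ and $D_-$, with $\infty\in D_-$, such that each arc has $D_+$ on its left and $D_-$ on its right.
\end{enumerate}
Any two components of $D$ are joined by a chain of components in which neighbors share an arc. We put $d(z)=\dist(z,\Gamma)$.

The contour is \emph{rectifiable} if $|\Gamma|<\infty$, and \emph{Carleson} if $|\Gamma\cap D(z,r)|\le Cr$ for all $z$ and $r$. Up to the labeling of $D_\pm$, our Carleson jump contours are the bounded ones of \cite{L2014}. Contours through $\infty$ are discussed in Remark \ref{inftyremark}.

\subsection{Smirnoff classes}
Let $\Gamma$ be rectifiable and $1\le p<\infty$. For a component $U$ of $D$, the Smirnoff class $E^p(U)$ consists of the analytic functions for which $\int|f|^p|dz|$ stays bounded along some sequence of rectifiable Jordan curves in $U$ tending to $\partial U$. If $U$ is bounded and $\phi$ maps the unit disk conformally onto $U$, this means that $(f\circ\phi)(\phi')^{1/p}$ is in the Hardy space $H^p$. The unbounded component is reduced to this case by a linear fractional transformation. We write $f\in\dot E^p(D)$ if $f\in E^p(U)$ for every $U$ and $f(\infty)=0$.

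We use the following facts from Chapter 10 of \cite{D1970}. Functions in $E^p(U)$ have nontangential boundary values in $L^p$, which vanish on a set of positive length only if $f\equiv0$. Bounded analytic functions belong to $E^p(U)$, and products obey H\"older's inequality. Cauchy's theorem and formula hold in $E^1(U)$. Writing
$$(\cC h)(z)=\frac1{2\pi i}\int_\Gamma\frac{h(z')\,dz'}{z'-z}$$
and summing over the components, we obtain
\begin{equation}\label{cauchyformula}
f=\cC(f_+-f_-),\qquad f\in\dot E^1(D),
\end{equation}
where $f_\pm$ are the boundary values from $D_\pm$. In particular, a function in $\dot E^1(D)$ without jump is zero. None of this requires the Carleson condition.

\subsection{Riemann-Hilbert problems}
Let $\Gamma$ be rectifiable and let $v:\Gamma\to GL(n,\C)$ be measurable. Following \cite{L2014}, an \emph{$L^p$-solution} for $v$ is a matrix $m\in I+\dot E^p(D)$ with $m_+=m_-v$ a.e. An \emph{$L^p$-null solution} is a row vector $u\in\dot E^p(D)$, $u\not\equiv0$, with $u_+=u_-v$ a.e. Thus the homogeneous problem has only the zero solution exactly when there is no null solution. A solution or null solution is \emph{classical} if its restrictions to $D_\pm$ extend continuously to $\bar D_\pm$.

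\subsection{Basic results on Carleson contours}
Let
$$(\cS_\Gamma h)(z)=\lim_{\epsilon\to0}\frac1{\pi i}\int_{\Gamma\setminus D(z,\epsilon)}\frac{h(z')\,dz'}{z'-z}.$$
The symbols $\|\cS_\Gamma\|$ and $\|\cC_\pm\|$ always refer to norms on $L^2(\Gamma)$.

\begin{theorem}\label{knownth}
Let $\Gamma$ be a Carleson jump contour and let $1<p<\infty$.
\begin{enumerate}[$(a)$]
\item $\cS_\Gamma$ is bounded on $L^p(\Gamma)$ and $\cS_\Gamma^2=I$. If $h\in L^p(\Gamma)$, then $\cC h\in\dot E^p(D)$, with boundary values $\cC_\pm h=\frac12(\pm h+\cS_\Gamma h)$.

\item Let $w^\pm$ be continuous, with $I+w^+$ and $I-w^-$ invertible. Put
$$v=(I-w^-)^{-1}(I+w^+),\qquad \cC_wh=\cC_+(hw^-)+\cC_-(hw^+).$$
Then $I-\cC_w$ is Fredholm on $L^p(\Gamma)$, of index zero if $w^\pm$ are nilpotent. Whenever the index is zero, the following are equivalent: $I-\cC_w$ is invertible; $v$ has a unique $L^p$-solution; $v$ has no $L^p$-null solution. The solution is then $m=I+\cC(\mu(w^++w^-))$, where $\mu=(I-\cC_w)^{-1}I$.
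\end{enumerate}
\end{theorem}
\begin{proof}
These are results of Sections 4 and 5 of \cite{L2014}.
\end{proof}

For $f,g\in L^2(\Gamma)$, Cauchy's theorem gives $\int_\Gamma(\cC_\pm f)(\cC_\pm g)\,dz=0$. The difference of these two identities is the familiar antisymmetry
\begin{equation}\label{antisym}
\int_\Gamma f\,\cS_\Gamma g\,dz=-\int_\Gamma g\,\cS_\Gamma f\,dz.
\end{equation}

We also need the following form of Calder\'on's theorem \cite{C1977}, see also \cite{CMM1982}. It expresses the fact that the commutator expansion of $\cS_G$ begins with the Hilbert transform and has a $k$th term of norm at most $(C\ell)^k$.

\begin{theorem}\label{calderonth}
For each $\sigma>1$ there is an $\ell>0$ such that $\|\cS_G\|\le\sigma$ for every Lipschitz graph $G$ with Lipschitz constant at most $\ell$.
\end{theorem}

\subsection{Approximation}
Let $R(\Gamma)$ be the set of rational functions without poles on $\Gamma$. Mergelyan's theorem \cite{G1987} states that if the complement of a compact set $K\subset\C$ has finitely many components, then every function continuous on $K$ and analytic in its interior is a uniform limit of rational functions with poles off $K$. It applies to $K=\Gamma$ and to $K=\bar D_+$ for every jump contour.

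A \emph{modulus of continuity} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The algebra $C^\omega(\Gamma)$ is defined by the condition $|f(z)-f(z')|\le C\omega(|z-z'|)$; it contains $R(\Gamma)$. We let $\cG_n$ be the group of continuous maps $\Gamma\to SL(n,\C)$, a complete metric space under the uniform distance.

\begin{lemma}\label{productlemma}
The group $\cG_n$ is connected. If $v\in\cG_n$ has entries in $\mathcal A$, where $\mathcal A$ is $C(\Gamma)$ or $C^\omega(\Gamma)$, then $v$ is a finite product of matrices $I+fE_{jk}$ with $j\ne k$ and $f\in\mathcal A$. The products with all $f\in R(\Gamma)$ are dense in $\cG_n$.
\end{lemma}
\begin{proof}
Since $\Gamma$ is a finite graph and $SL(n,\C)$ is connected and simply connected, $\cG_n$ is connected. If $\|v-I\|_\infty$ is small, the factorization follows from Gaussian elimination and the identity $\diag(g,g^{-1})=W(g)W(-1)$, where $W(g)=(I+gE_{12})(I-g^{-1}E_{21})(I+gE_{12})$. A connected group is generated by any neighborhood of the identity. This settles the case $\mathcal A=C(\Gamma)$, and the density follows from Mergelyan's theorem. If $\mathcal A=C^\omega(\Gamma)$, write $v=r(r^{-1}v)$ with a rational product $r$ close to $v$.
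\end{proof}

\begin{remark}\label{indexremark}
As $\cG_n$ is connected, the index in Theorem \ref{knownth}$(b)$ is zero for $w^+=v-I$, $w^-=0$, and any $v\in\cG_n$.
\end{remark}

\section{Uniqueness results}\label{uniquesec}
In this section $\Gamma$ is a rectifiable jump contour and $v:\Gamma\to GL(n,\C)$ is measurable.

\begin{lemma}\label{basiclemma}
\mbox{}
\begin{enumerate}[$(a)$]
\item An $L^1$-null solution cannot vanish identically near $\infty$.
\item Suppose $\det v=1$ and $v$ has a classical solution $m$. Then $\det m=1$, there is no $L^1$-null solution, and $m^{-T}$ is a classical solution for $v^{-T}$.
\item If $v^{-T}$ has a classical null solution, then $v$ has no $L^1$-solution.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ If $u$ vanishes on one component of $D$, the jump condition and boundary uniqueness show that it vanishes on each neighboring component, and hence everywhere.

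$(b)$ Both $\det m-1$ and, for a null solution $u$, the row $um^{-1}$ lie in $\dot E^1(D)$ and have no jump. They vanish by \eqref{cauchyformula}. The last assertion is then clear.

$(c)$ If $u$ is the null solution and $m$ is an $L^1$-solution, then $mu^T\in\dot E^1(D)$ has no jump, so it is zero. Since $m$ is invertible near $\infty$, this contradicts $(a)$.
\end{proof}

Part $(a)$ of the next theorem is proved in \cite{L2014} for Carleson contours, and the argument needs no essential change. Part $(b)$ shows that its range of exponents cannot be improved on any contour.

\begin{theorem}\label{uniqueth}
Let $\Gamma$ be a rectifiable jump contour and let $1\le p<\infty$.
\begin{enumerate}[$(a)$]
\item Let $n\le p$ and $\det v=1$ a.e. If $m$ is an $L^p$-solution, then $\det m=1$ and there is no $L^p$-null solution. In particular, $m$ is unique.
\item Let $p<n$. There is a bounded diagonal $v:\Gamma\to SL(n,\C)$ with infinitely many $L^p$-solutions.
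\end{enumerate}
\end{theorem}
\begin{proof}
$(a)$ By H\"older's inequality $\det m-1\in\dot E^1(D)$. It has no jump, so it is zero. If the $j$th row of $m$ is replaced by a null solution $u$, the determinant lies in $\dot E^1(D)$ and vanishes for the same reason. By Cramer's rule this determinant is the $j$th entry of $um^{-1}$. Hence $u=0$.

$(b)$ Fix $a\in D_+$ and a point $z_0\in\Gamma$ at which $\sup_r|\Gamma\cap D(z_0,r)|/r<\infty$; almost every point of a set of finite length has this property. Then $|z-z_0|^{-p/n}$ is integrable on $\Gamma$. Put
$$G=\frac1{z-z_0},\quad\chi=z-a\quad\text{on }D_+,\qquad\quad G=\frac{z-a}{z-z_0},\quad\chi=1\quad\text{on }D_-.$$
On each component, $G$ is analytic, univalent, and zero-free. Choose an analytic root $g=G^{1/n}$ with $g(\infty)=1$.

Univalent functions in the disk belong to $H^q$ for $q<1/2$. Therefore, on each component, $(g\circ\phi)(\phi')^{1/p}$ lies in some $H^q$ with $q>0$. Its boundary values are in $L^p$, so it lies in $H^p$ (see Chapters 2 and 3 of \cite{D1970}). Thus $g\in1+\dot E^p(D)$.

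Let $m=\diag(\chi g,g,\dots,g)$ and $v=m_-^{-1}m_+$. Since $\det m=(z-a)/(z-z_0)$ on both sides of $\Gamma$, we have $\det v=1$. Since $|g_+/g_-|=|z-a|^{-1/n}$, the matrix $v$ is bounded. Finally, $(\chi g/(z-a),0,\dots,0)$ is an $L^p$-null solution, and any multiple of it can be added to a row of $m$.
\end{proof}

\section{The small-norm theorem}\label{smallsec}
In this section $\Gamma$ is an arbitrary jump contour, possibly of infinite length.

\subsection{Rational jump matrices}
We call $v:\Gamma\to GL(n,\C)$ \emph{rational} if its entries are in $R(\Gamma)$. A \emph{rational solution} is a pair of rational matrices $m_\pm$, without poles on $\bar D_\pm$, such that $m_+=m_-v$ and $m_-(\infty)=I$. We write $m$ for the function equal to $m_\pm$ on $D_\pm$. Rational null solutions are defined in the same way. We say that $v$ is \emph{solvable} if it has a rational solution. On rectifiable contours this agrees with $L^p$-solvability for every $p$, by the following lemma.

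\begin{lemma}\label{rationallemma}
Let $v$ be rational.
\begin{enumerate}[$(a)$]
\item If $\Gamma$ is rectifiable, all $L^1$-solutions and $L^1$-null solutions are rational.
\item If $\det v=1$, then $v$ is solvable if and only if it has no rational null solution. The solution is then unique and has determinant $1$.
\item The solvable rational matrices are dense in $\cG_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Let $m$ be a solution or a null solution. Let $q$ be a polynomial without zeros on $\Gamma$ such that $qv$ is a polynomial. The function equal to $qm$ on $D_+$ and to $qmv$ on $D_-$ has no jump. After subtraction of its polynomial part at $\infty$, it lies in $\dot E^1(D)$. By \eqref{cauchyformula} it is a polynomial, and $(a)$ follows.

$(b)$ If $m$ is a rational solution, then $\det m_+=\det m_-$ has no poles on $\hat\C$, so it equals $1$. For a rational null solution $u$, the same reasoning gives $u_+m_+^{-1}=u_-m_-^{-1}=0$, which is impossible.

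For the converse, choose a smooth Jordan curve $\Gamma'$ which has the poles of $v$ in $D_+$ in its interior and those in $D_-$ in its exterior. By $(a)$, Theorem \ref{knownth} and Remark \ref{indexremark}, $v$ has either a rational solution or a rational null solution relative to $\Gamma'$; call it $m_\pm$. The poles of $m_+=m_-v$ are poles of $v$ outside $\Gamma'$, so they lie in $D_-$. The poles of $m_-=m_+v^{-1}$ are poles of $v$ inside $\Gamma'$, so they lie in $D_+$. Hence the same pair works for $\Gamma$.

$(c)$ Let $v$ be a rational product as in Lemma \ref{productlemma}, and form $v_\lambda$ by replacing each $f$ with $\lambda f$. One curve $\Gamma'$ serves for all $\lambda\in\C$. On $\Gamma'$, the operators $I-\cC_w$ with $w^+=v_\lambda-I$ and $w^-=0$ form an entire Fredholm family which equals $I$ at $\lambda=0$. They are therefore invertible outside a discrete set, and $v_\lambda$ is solvable for values of $\lambda$ arbitrarily close to $1$.
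\end{proof}

\subsection{The optimal constant}
The distance from $v$ to $I$ is best measured through the Cayley transform. We set
$$\delta(v)=\|(v-I)(v+I)^{-1}\|_\infty,$$
with $\delta(v)=\infty$ if $v+I$ is singular somewhere, and
$$\kappa(\Gamma)=\begin{cases}1/\|\cS_\Gamma\|&\text{if $\Gamma$ is Carleson},\\ 0&\text{otherwise}.\end{cases}$$
Since $\cS_\Gamma^2=I$, we have $\kappa(\Gamma)\le1$.

\begin{theorem}\label{smallth}
Let $\Gamma$ be a jump contour and let $n\ge2$.
\begin{enumerate}[$(a)$]
\item If $v$ is continuous and $\delta(v)<\kappa(\Gamma)$, then $v$ has a unique $L^p$-solution for every $1<p<\infty$.
\item If $\kappa>\kappa(\Gamma)$, there is a rational $v:\Gamma\to SL(n,\C)$ with $\delta(v)<\kappa$ which is not solvable and has a rational null solution. It can be chosen so that $v(z_*)=I$ at a prescribed point $z_*\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{radiuscor}
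Let $n\ge2$ and $\rho(\Gamma)=2\kappa(\Gamma)/(1+\kappa(\Gamma)^2)$. Every continuous $v$ with $\|v-I\|_\infty<\rho(\Gamma)$ has a unique $L^p$-solution for $1<p<\infty$. For each $\rho>\rho(\Gamma)$, there is a rational $v:\Gamma\to GL(n,\C)$ with $\|v-I\|_\infty<\rho$ which is not solvable.
\end{corollary}
\begin{proof}
Let $0\le t<1$ and $c=(1+t^2)/(1-t^2)$. Expanding the squares shows that $|(v-I)\xi|\le t|(v+I)\xi|$ is equivalent to $|v\xi-c\xi|^2\le(c^2-1)|\xi|^2$. Hence
$$\delta(v)\le t\iff\|c^{-1}v-I\|_\infty\le\frac{2t}{1+t^2}.$$
Multiplying $v$ by a nonzero constant only multiplies $m|_{D_+}$ by that constant. This gives the corollary, except for the second assertion when $\kappa(\Gamma)=1$. In that case $\rho>1$, and a small multiple of any unsolvable $v$ will do.
\end{proof}

On a Carleson contour, $\rho(\Gamma)=1/\|\cC_\pm\|$. Indeed, a nontrivial projection $P$ in Hilbert space has the block form $\left(\begin{smallmatrix}I&B\\0&0\end{smallmatrix}\right)$. With $b=\|B\|$ one finds $\|P\|=\sqrt{1+b^2}$ and $\|2P-I\|=b+\sqrt{1+b^2}$, so that $2\|\cC_\pm\|=\|\cS_\Gamma\|+\|\cS_\Gamma\|^{-1}$.

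\subsection{Proof of Theorem \ref{smallth}}
\subsubsection{Proof of $(a)$}
Here $\Gamma$ is Carleson. Let $X=(v-I)(v+I)^{-1}$, so that $v=(I-X)^{-1}(I+X)$. For $w^+=w^-=X$ we have $\cC_wh=\cS_\Gamma(hX)$. This operator has norm less than $1$ on $L^2(\Gamma)$, so $I-\cC_w$ is invertible there. Consequently $I-\cC_w$ is injective on $L^p(\Gamma)$ for $p\ge2$ and has dense range for $p\le2$. The homotopy $w^\pm=tX$, $0\le t\le1$, shows that it is Fredholm of index zero. It is therefore invertible for every $p$, and Theorem \ref{knownth} applies.

\subsubsection{A reduction}
For $(b)$ it suffices to find an unsolvable $v$ with $n=2$, since we may then add an identity block.

Suppose first that $\kappa>1$. The open set $\{\zeta\ne0:|\zeta-1|<\kappa|\zeta+1|\}$ contains a loop based at $1$ which winds once around $0$. Let a continuous function run through this loop along a small arc of $\Gamma\setminus\{z_*\}$ and equal $1$ elsewhere. Approximate it by $f\in R(\Gamma)$ with $f(z_*)=1$. Then $v=\diag(f,1/f)$ satisfies $\delta(v)<\kappa$, and $f$ has one more zero than poles in $D_+$. If $g$ is a rational function whose finite zeros and poles are those of $f$ in $D_+$, then $u_+=(f/g,0)$, $u_-=(1/g,0)$ is a null solution. This proves $(b)$ for $\kappa>1$.

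From now on we fix $0<\kappa\le1$ and assume:
\begin{equation}\tag{H}\label{H}
\text{every rational $v:\Gamma\to SL(2,\C)$ with $v(z_*)=I$ and $\delta(v)<\kappa$ is solvable.}
\end{equation}
We have to show that $\Gamma$ is Carleson and that $\|\cS_\Gamma\|\le1/\kappa$.

\subsubsection{An a priori estimate}
\begin{lemma}\label{apriorilemma}
Assume \eqref{H} and let $0<\kappa'<\kappa$. There is a constant $M$ such that, for every rational $v:\Gamma\to SL(2,\C)$ with $v(z_*)=I$ and $\delta(v)\le\kappa'$, the solution satisfies
$$|m(a)^{-1}m'(a)|\le\frac M{d(a)},\qquad a\in\C\setminus\Gamma.$$
\end{lemma}
\begin{proof}
The constant matrices with $\delta\le\kappa'$ form a compact subset of the open set where $\delta<\kappa$. Hence there is an $\eta>0$, independent of $v$, such that $\delta(vR)<\kappa$ and $\delta(Rv)<\kappa$ whenever $\|R-I\|_\infty\le\eta$.

Let $A=m(a)^{-1}m'(a)$. Let $x$ be a column and $y$ a row with $yx=0$ and $yAx\ne0$. Put $t=-1/(yAx)$ and
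$$R_0(z)=I+\frac{t\,xy}{z-a},\qquad R(z)=R_0(z)R_0(z_*)^{-1}=I+t\Big(\frac1{z-a}-\frac1{z_*-a}\Big)xy.$$
Then $\det R=1$, $R(z_*)=I$, and $\|R^{\pm1}-I\|_\infty\le2|t||x||y|/d(a)$. With $c=y\,m(a)^{-1}$, we have $c\,m(z)=y+(z-a)yA+O((z-a)^2)$, and therefore
$$c\,m(z)R_0(z)=(1+t\,yAx)\,y+O(z-a)=O(z-a),\qquad z\to a.$$
Thus $c\,mR/(z-a)$ is analytic at $a$. If $a\in D_+$, it follows that
$$u_+=\frac{c\,m_+R}{z-a},\qquad u_-=\frac{c\,m_-}{z-a}$$
is a rational null solution for $vR$. If $a\in D_-$, then
$$u_+=\frac{c\,m_+}{z-a},\qquad u_-=\frac{c\,m_-R}{z-a}$$
is a rational null solution for $R^{-1}v$. In either case, \eqref{H} and Lemma \ref{rationallemma}$(b)$ force $2|t||x||y|/d(a)>\eta$. Hence
$$|yAx|\le b\,|x||y|\quad\text{whenever }yx=0,\qquad b=\frac2{\eta\,d(a)}.$$
Coordinate vectors give $|A_{12}|,|A_{21}|\le b$. The matrix $A$ is traceless because $\det m=1$, so the choice $y=(1,1)$, $x=(1,-1)^T$ gives $|A_{11}|=|A_{22}|\le2b$. Thus $|A|\le3b$.
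\end{proof}

\subsubsection{The Carleson condition}
\begin{lemma}\label{carlesonlemma}
If \eqref{H} holds, then $\Gamma$ is rectifiable and Carleson.
\end{lemma}
\begin{proof}
\emph{Step 1.} For $f\in R(\Gamma)$, let $L(f)$ be the sum of the residues of $f$ in $D_+$. By partial fractions, $f=f_+-f_-$, where $f_\pm$ has no poles on $\bar D_\pm$ and $f_-(\infty)=0$. The residue theorem gives $f_\pm'(a)=L(f/(z-a)^2)$ for $a\in D_\pm\cap\C$.

If $\|f\|_\infty\le\kappa/2$, then $v=I+(f-f(z_*))E_{12}$ satisfies $\delta(v)\le\kappa/2$. Its solution is
$$m_+=I+(f_+-f(z_*))E_{12},\qquad m_-=I+f_-E_{12}.$$
Lemma \ref{apriorilemma} and homogeneity now yield a constant $M_1$ such that
\begin{equation}\label{Lbound}
\Big|L\Big(\frac f{(z-a)^2}\Big)\Big|\le\frac{M_1\|f\|_\infty}{d(a)},\qquad f\in R(\Gamma),\quad a\in\C\setminus\Gamma.
\end{equation}

\emph{Step 2.} We show that $\Gamma$ is rectifiable. Fixing one point $a$ in \eqref{Lbound}, we see that $L$ is bounded for the uniform norm. So $L(f)=\int f\,d\nu$ for a finite complex measure $\nu$ on $\Gamma$. By Mergelyan's theorem,
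\begin{equation}\label{nuidentities}
\int f\,d\nu=0,\qquad\int\frac{f(z)}{z-a}\,d\nu(z)=f(a),\quad a\in D_+,
\end{equation}
for all $f$ continuous on $\bar D_+$ and analytic in $D_+$.

Let $U$ be a component of $D_+$ and let $\phi$ map the unit disk conformally onto $U$; it extends to a homeomorphism of the closures. Let $\tilde\nu$ be the pullback of $\nu|_{\partial U}$ to the unit circle. Let $q$ be a polynomial whose zeros are the preimages of the vertices on $\partial U$. Since $\bar U$ meets the closures of the other components of $D_+$ only at vertices, we may use in \eqref{nuidentities} the function equal to $(\zeta^kq)\circ\phi^{-1}$ on $\bar U$ and to zero elsewhere, for any $k\geq0$.

The first identity gives $\int\zeta^kq\,d\tilde\nu=0$ for $k\ge0$. By the F.\ and M.\ Riesz theorem, $q\,d\tilde\nu=H\,d\zeta/(2\pi i)$ with $H\in H^1$. The second identity, with $k=0$ and $a=\phi(\zeta_0)$, becomes
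$$q(\zeta_0)=\frac1{2\pi i}\int_{|\zeta|=1}\frac{H(\zeta)\,d\zeta}{\phi(\zeta)-\phi(\zeta_0)}=\frac{H(\zeta_0)}{\phi'(\zeta_0)},\qquad|\zeta_0|<1.$$
Thus $\phi'=H/q$ belongs to $H^r$ for small $r>0$. Its boundary values are integrable because $\tilde\nu$ is finite. Hence $\phi'\in H^1$, which means that $\partial U$ is rectifiable (Chapter 3 of \cite{D1970}).

\emph{Step 3.} We now have $L(f)=\frac1{2\pi i}\int_\Gamma f\,dz$. Since $R(\Gamma)$ is dense in $C(\Gamma)$, \eqref{Lbound} says that
$$\int_\Gamma\frac{|dz|}{|z-a|^2}\le\frac{2\pi M_1}{d(a)},\qquad a\in\C\setminus\Gamma.$$
By Lemma \ref{meyerlemma}, $\Gamma$ is Carleson.
\end{proof}

\subsubsection{An extremal jump matrix}
For $F\subset\Gamma$, let $\cS_F$ be the compression of $\cS_\Gamma$ to $L^2(F)$. Functions on $F$ are extended by zero to $\Gamma$. For $\alpha,\beta\in\C$ put
$$N(\alpha,\beta)=\begin{pmatrix}\beta\\-\alpha\end{pmatrix}\begin{pmatrix}\alpha&\beta\end{pmatrix}.$$
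This matrix has square zero and norm $|\alpha|^2+|\beta|^2$. For any matrix function $X$ with $X^2=0$, we have $(I+X)(I-X)^{-1}=I+2X$. Hence $\delta(I+2X)=\|X\|_\infty$, and
\begin{equation}\label{symmetricjump}
m_+=m_-(I+2X)\iff m_+-m_-=(m_++m_-)X.
\end{equation}

\begin{lemma}\label{extremallemma}
Let $\Gamma$ be Carleson and let $1<\sigma<\|\cS_\Gamma\|$. There exist a compact set $F\subset\Gamma$, a number $s>\sigma$, and measurable functions $\alpha,\beta$ vanishing off $F$, with $|\alpha|^2+|\beta|^2\le1$, such that:
\begin{enumerate}[$(a)$]
\item $\cS_F$ is the sum of a compact operator and an operator of norm at most $\sigma$;
\item $I+2s^{-1}N(\alpha,\beta)$ has an $L^2$-null solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\ell$ from Theorem \ref{calderonth}. Up to a set of length zero, a rectifiable set is covered by countably many rotated Lipschitz graphs of constant at most $\ell$ (Section 2.9 of \cite{AFP2000}). We can therefore find disjoint compact sets $F_1,\dots,F_k\subset\Gamma$, each contained in such a graph, whose union $F$ omits an arbitrarily small length of $\Gamma$. The compressions converge strongly to $\cS_\Gamma$ as $|\Gamma\setminus F|\to0$, so we can arrange that $s:=\|\cS_F\|>\sigma$.

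Decompose $L^2(F)=\bigoplus L^2(F_j)$. Up to multiplication by a unimodular function, each diagonal block of $\cS_F$ is a compression of the singular operator of a graph, so it has norm at most $\sigma$. The other blocks have bounded kernels and are compact. This proves $(a)$. It also shows that the essential spectrum of $\cS_F^*\cS_F$ lies in $[0,\sigma^2]$. Hence $\cS_F^*\cS_Ff=s^2f$ for some $f\ne0$.

Write $dz=\tau|dz|$ and let $Jf=\overline{\tau f}$, an antilinear involution. By \eqref{antisym}, $\cS_F^*=-J\cS_FJ$, and so $(J\cS_F)^2=-\cS_F^*\cS_F$. If $g=s^{-1}J\cS_Ff$, it follows that $J\cS_Fg=-sf$. The row $h=(f,g)$ thus satisfies
$$\cS_Fh=s\,\bar\tau\,(\bar g,-\bar f).$$
Choose a measurable square root of $\tau$. Set $(\alpha,\beta)=\tau^{1/2}h/|h|$ where $h\ne0$, and $\alpha=\beta=0$ elsewhere. At the points where $h\ne0$,
$$(\cS_\Gamma h)\,N(\alpha,\beta)=\frac s{|h|^2}\,(\bar g,-\bar f)\begin{pmatrix}g\\-f\end{pmatrix}h=s\,h,$$
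and at the other points both ends of this identity vanish. The function $u=\cC h$ has $u_+-u_-=h\neq0$ and $u_++u_-=\cS_\Gamma h$. By \eqref{symmetricjump}, it is the required null solution.
\end{proof}

\subsubsection{Proof of $(b)$}
Assume \eqref{H}. By Lemma \ref{carlesonlemma}, $\Gamma$ is Carleson. Suppose, for a contradiction, that $\|\cS_\Gamma\|>1/\kappa$, and fix $\sigma$ with $1\le1/\kappa<\sigma<\|\cS_\Gamma\|$. Let $F,s,\alpha,\beta$ be as in Lemma \ref{extremallemma} and put $X=N(\alpha,\beta)$. Since $X$ is only measurable, \eqref{H} does not apply to it directly. We pass to the limit from rational matrices by means of Lemma \ref{apriorilemma}.

\emph{Step 1.} By the theorems of Lusin and Mergelyan, there are $\alpha_j,\beta_j\in R(\Gamma)$ which vanish at $z_*$, satisfy $|\alpha_j|^2+|\beta_j|^2\le1$ on $\Gamma$, and converge a.e.\ to $\alpha,\beta$. Let $X_j=N(\alpha_j,\beta_j)$ and $W_j\mu=\cS_\Gamma(\mu X_j)$.

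For $|\lambda|<1/\sigma$, the matrix $I+2\lambda X_j$ is solvable by \eqref{H}, and it has no $L^2$-null solution by Lemma \ref{rationallemma}. Apply Theorem \ref{knownth} with the nilpotent matrices $w^\pm=\lambda X_j$. It shows that $I-\lambda W_j$ is invertible on $L^2(\Gamma)$ and that the solution is
$$m_j(\cdot,\lambda)=I+\cC H_j(\lambda),\qquad H_j(\lambda)=2\lambda\big((I-\lambda W_j)^{-1}I\big)X_j.$$
In particular, $m_j(z,\lambda)$ is analytic in the disk $|\lambda|<1/\sigma$.

Choose $r_0$ so that $d(z)\ge1$ for $|z|\ge r_0$. We have $m_j^{-1}m_j'=O(z^{-2})$ at $\infty$. Lemma \ref{apriorilemma} with $\kappa'=1/\sigma$ and the maximum principle therefore give $|m_j^{-1}m_j'|\le Mr_0^2/|z|^2$ for $|z|\ge r_0$. Gronwall's inequality along rays from $\infty$ yields
\begin{equation}\label{mjbound}
|m_j(z,\lambda)|\le e^{Mr_0},\qquad|z|\ge r_0,\quad|\lambda|<1/\sigma,\quad j\ge1.
\end{equation}

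\emph{Step 2.} Define $QH=(\cS_FH)X$ for matrix-valued $H\in L^2(F)$. By Lemma \ref{extremallemma}$(a)$ and the analytic Fredholm theorem,
$$H(\lambda)=(I-\lambda Q)^{-1}(2\lambda X)$$
is meromorphic for $|\lambda|<1/\sigma$. The operators of multiplication by $X_j$ are contractions which converge strongly to multiplication by $X$. Comparing Neumann series term by term, we find that $H_j(\lambda)\to H(\lambda)$ in $L^2(\Gamma)$ for $|\lambda|<1/\|\cS_\Gamma\|$. By \eqref{mjbound} and Vitali's theorem, the function $\lambda\mapsto(\cC H(\lambda))(z)$ has no poles in $|\lambda|<1/\sigma$ when $|z|\ge r_0$.

\emph{Step 3.} Suppose that $H$ has a pole at $\lambda=1/s$, with leading Laurent coefficient $H_0\ne0$. Then $H_0=s^{-1}(\cS_\Gamma H_0)X$, and $\cC H_0=0$ for $|z|\ge r_0$ by Step 2. By \eqref{symmetricjump}, some row of $\cC H_0$ is a null solution for $I+2s^{-1}X$ which vanishes near $\infty$. This contradicts Lemma \ref{basiclemma}$(a)$.

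Hence $H$ is analytic at $1/s$, and its value there satisfies $H=s^{-1}(2I+\cS_\Gamma H)X$. By \eqref{symmetricjump}, $I+\cC H(1/s)$ is an $L^2$-solution for $I+2s^{-1}X$. Theorem \ref{uniqueth}$(a)$ with $n=p=2$ then rules out $L^2$-null solutions, contrary to Lemma \ref{extremallemma}$(b)$. This contradiction proves Theorem \ref{smallth}.\qed

\begin{remark}\label{inftyremark}
The contours through $\infty$ admitted in \cite{L2014} are images of bounded ones under $\psi(z)=1/(z-z_*)$ with $z_*\in\Gamma$. Theorem \ref{smallth} extends to such images, with the decay condition $v-I\in\dot L^p$ imposed there. Indeed, $\psi$ preserves the Carleson condition and $\|\cS_\Gamma\|$, and it conjugates the operators $I-\cC_w$ (Sections 3 and 5 of \cite{L2014}). This gives $(a)$.

In $(b)$, the decay condition is ensured by $v(z_*)=I$, and the normalization moves to $z_*$. On a rectifiable contour it reads $(m-I)/(z-z_*)\in\dot E^p(D)$. By the proof of Lemma \ref{rationallemma}$(a)$, such an $m$ is rational, and so $m_\pm(z_*)=I$. For any rational $m$ normalized in this way, $\det m=1$ and $m(\infty)^{-1}m$ is a rational solution in our sense, which $(b)$ excludes.
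\end{remark}

\section{The Fredholm alternative}\label{fredholmsec}
On a Carleson contour, Theorem \ref{knownth} and Remark \ref{indexremark} show that every $v\in\cG_n$ has either a unique $L^p$-solution or an $L^p$-null solution, $1<p<\infty$. The next two theorems describe what becomes of this alternative on other rectifiable contours. Their negative assertions are stated for $p=1$ and therefore hold for all $p$.

\begin{theorem}\label{genericth}
Let $\Gamma$ be a rectifiable jump contour which is not Carleson, and let $n\ge2$.
\begin{enumerate}[$(a)$]
\item For all $v$ in a dense $G_\delta$ subset of $\cG_n$, there is neither an $L^1$-solution nor an $L^1$-null solution.
\item There are continuous nilpotent matrices $w^\pm$, of arbitrarily small uniform norm, for which $v=(I-w^-)^{-1}(I+w^+)$ has neither.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{omegath}
Let $n\ge2$, let $\omega$ be a modulus of continuity, and consider the condition
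\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)^2}{t^2}\,dt<\infty.
\end{equation}
\begin{enumerate}[$(a)$]
\item Suppose \eqref{dini} holds. Let $\Gamma$ be any rectifiable jump contour and let $v\in\cG_n$ have entries in $C^\omega(\Gamma)$. Then exactly one of the following occurs:
\begin{enumerate}[$(i)$]
\item There is a classical solution and no $L^1$-null solution. The classical solution is then the only $L^p$-solution, for every $p\ge1$.
\item There is a classical null solution and no $L^1$-solution.
\end{enumerate}
\item Suppose \eqref{dini} fails. There exist a rectifiable Jordan curve $\Gamma$ and $f\in C^\omega(\Gamma)$ such that $v=I+fE_{12}$ has neither an $L^1$-solution nor an $L^1$-null solution.
\end{enumerate}
\end{theorem}

Note that uniqueness in $(i)$ does not require $n\le p$. If $\omega(t)=t^{1/2}|\log t|^{-\gamma}$ for small $t$, condition \eqref{dini} means $\gamma>1/2$.

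\subsection{Proof of Theorem \ref{genericth}}
\subsubsection{Proof of $(a)$}
For $k\ge1$, let $A_k$ be the set of $v\in\cG_n$ having an $L^1$-solution with $\|m_+\|_{L^1}+\|m_-\|_{L^1}\le k$. For $z$ in a countable dense subset of $\C\setminus\Gamma$, let $B_{k,z}$ be the set of $v\in\cG_n$ having an $L^1$-null solution with $\|u_-\|_{L^1}\le k$ and $|u(z)|\ge1$. By Baire's theorem, it suffices to show that all these sets are nowhere dense. Let $v_0\in\cG_n$ be a solvable rational matrix with solution $m_0$. Such matrices are dense by Lemma \ref{rationallemma}$(c)$.

If $v\in B_{k,z}$ and $u$ is the corresponding null solution, then \eqref{cauchyformula} gives
$$u\,m_0^{-1}=\cC\big(u_-(v-v_0)m_{0+}^{-1}\big).$$
Evaluation at $z$ yields $1\le C\|v-v_0\|_\infty$, with $C$ independent of $v$. Thus $v_0$ is not in the closure of $B_{k,z}$, and $B_{k,z}$ is nowhere dense.

Since $\kappa(\Gamma)=0$, Theorem \ref{smallth} provides unsolvable rational matrices $v_1\in\cG_n$ arbitrarily close to $I$. The rational matrices $v_2=m_{0-}^{-1}v_1m_{0+}$ are then arbitrarily close to $v_0$. They are unsolvable, because a solution $m$ for $v_2$ would give the solution $mm_0^{-1}$ for $v_1$. Hence $v_2^{-T}$ is unsolvable as well, and it has a rational null solution $u$. If $v\in A_k$ has the solution $m$, then
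$$m\,u^T=\cC\big(m_-(v-v_2)u_+^T\big).$$
Choose $z$ with $d(z)\ge k$ and $u(z)\ne0$. By \eqref{cauchyformula}, $|m(z)-I|\le1/2$, and so $|u(z)|/2\le C\|v-v_2\|_\infty$ with $C$ independent of $v$. Thus $v_2$ is not in the closure of $A_k$, and $A_k$ is nowhere dense.

\subsubsection{Proof of $(b)$}
Adding an identity block, we may assume $n=2$. For small $\epsilon>0$, take $v$ as in $(a)$ with $\|v-I-\epsilon E_{21}\|_\infty<\epsilon^2$. The functions $x=(v_{11}-1)/v_{21}$ and $y=(v_{22}-1)/v_{21}$ are continuous and $O(\epsilon)$. Since $\det v=1$,
$$v=(I+xE_{12})(I+v_{21}E_{21})(I+yE_{12})=(I-w^-)^{-1}(I+w^+),$$
where $w^-=v_{21}(I+xE_{12})E_{21}(I-xE_{12})$ and $w^+=(x+y)E_{12}$. These matrices are nilpotent and $O(\epsilon)$.\qed

\subsection{Proof of Theorem \ref{omegath}}
\subsubsection{Proof of $(a)$}
The Whitney extension of a function in $C^\omega(\Gamma)$ is continuous on $\C$ and smooth off $\Gamma$, and its gradient is at most $C\omega(d)/d$ (Chapter VI of \cite{S1970}). Extend in this way each factor in Lemma \ref{productlemma}. We obtain a continuous map $V:\bar D_+\to SL(n,\C)$, smooth in $D_+$, with $V=v$ on $\Gamma$. Put $B=-(\bar\partial V)V^{-1}$ in $D_+$ and $B=0$ elsewhere. Then $|B|\le C\omega(d)/d$.

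On the space of continuous matrix functions on $\hat\C$, define
$$(T\Phi)(z)=\frac1\pi\int_{D_+}\frac{\Phi(\zeta)B(\zeta)}{z-\zeta}\,dA(\zeta).$$
By Lemma \ref{potentiallemma}, $B$ is integrable. If the kernel $1/z$ is replaced by the continuous kernel $\bar z/\max(|z|,r)^2$, we therefore get a compact operator. By the same lemma, these operators converge to $T$ in norm as $r\to0$. Hence $T$ is well defined and compact.

Suppose that $\Phi-T\Phi$ is a constant matrix. Then $\Phi(\infty)$ is that constant, and $\bar\partial\Phi=\Phi B$ in the sense of distributions. By Weyl's lemma, the function
$$m=\Phi V\quad\text{on }D_+,\qquad m=\Phi\quad\text{on }D_-$$
is analytic. It is continuous up to $\Gamma$ from both sides and satisfies $m_+=m_-v$. Now $I-T$ is either invertible or has a nontrivial kernel. So $v$ has a classical solution or a classical null solution, and the same is true of $v^{-T}$.

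If $v$ has a classical solution, then $(i)$ holds by Lemma \ref{basiclemma}$(b)$. If it has none, then by the same lemma neither has $v^{-T}$. In that case both $v$ and $v^{-T}$ have classical null solutions, and $(ii)$ holds by Lemma \ref{basiclemma}$(c)$.

\subsubsection{Proof of $(b)$}
Let $v=I+fE_{12}$. Applying \eqref{cauchyformula} to one entry at a time, we see that there is no $L^1$-null solution, and that an $L^1$-solution must have $m_{11}=1$ and $m_{12}=\cC f$. It is therefore enough to construct $\Gamma$ and $f$ such that the boundary values of $\cC f$ are not integrable.

\emph{Step 1.} Let $t_j=64^{-j}$, $j\geq1$. Since \eqref{dini} fails, the sequence $8^j\omega(t_j)$ is not square summable. Choose $b_j\ge0$ with $\sum b_j^2<\infty$ and $\sum b_j8^j\omega(t_j)=\infty$. Replacing $b_j$ by a multiple of $\sum_i2^{-|i-j|}b_i$, we may assume that $b_1\ge1$ and $1/2\le b_{j+1}/b_j\le2$. Put $N_j=\lceil8^jb_j\rceil\le2\cdot8^jb_j$ and $r_j=N_jt_j$. Then
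\begin{equation}\label{sequences}
r_{j+1}\le r_j/2,\qquad\sum N_jr_j<\infty,\qquad\sum N_j\omega(t_j)=\infty.
\end{equation}
For $x\in[r_j,2r_j]$ define
$$y_j(x)=2N_j\dist(x,t_j\Z),\qquad f_j(x)=\omega(t_j)\sin(2\pi x/t_j),$$
and let both functions vanish elsewhere. We have $0\le y_j\le r_j$, the total variation of $y_j$ is $2N_jr_j$, and $|f_j(x)-f_j(x')|\le2\pi\omega(|x-x'|)$. On $[r_j,2r_j]$, the function $xy_j'-y_j$ has the sign of $f_j$ and modulus at least $N_jr_j$. Integrating along the graph $z=x+iy_j(x)$, we obtain
\begin{equation}\label{tooth}
\im\int f_j\frac{dz}z=\int_{r_j}^{2r_j}f_j\,\frac{xy_j'-y_j}{x^2+y_j^2}\,dx\ge\frac{N_j}{5r_j}\cdot\frac{2r_j}\pi\,\omega(t_j)\ge\frac{N_j\omega(t_j)}8.
\end{equation}

\emph{Step 2.} By \eqref{sequences}, there are disjoint finite sets of indices $J_k$, $k\ge1$, such that $2r_j\le2^{-k-2}$ for $j\in J_k$ and $\sum_{j\in J_k}N_j\omega(t_j)\ge8\cdot4^k$. Let $x_k=5\cdot2^{-k-2}$. On $[x_k,x_k+2^{-k-2}]$ put
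$$y(x)=\sum_{j\in J_k}y_j(x-x_k),\qquad f(x)=\sum_{j\in J_k}f_j(x-x_k),$$
and let $\Gamma_k$ be the graph of $y$ over this interval. Let $f=0$ on the rest of $[0,1]$. By \eqref{tooth}, there is an $\epsilon_k\in(0,2^{-k-4})$ such that $f(x)=0$ for $|x-x_k|<\epsilon_k$ and
$$\bigg|\int_{\Gamma_k}\frac{f(\re z')\,dz'}{z'-z}\bigg|\ge\frac{4^k}2,\qquad z\in D(x_k,\epsilon_k).$$
On $[x_k-\epsilon_k/2,x_k]$, let $y$ be a nonnegative piecewise linear function, zero at the endpoints, whose graph $Z_k$ lies in $D(x_k,\epsilon_k)$ and has length $2^{-k}$. Let $y=0$ on the rest of $[0,1]$.

The function $y$ is continuous and of bounded variation. Its graph, together with the bottom and the vertical sides of the square $[0,1]\times[-1,0]$, is a rectifiable Jordan curve $\Gamma$. Transfer $f$ to the graph and let it vanish on the three sides. The translated functions $f_j$ have nonoverlapping supports, so $f\in C^\omega(\Gamma)$.

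The function $\cC f$ is analytic near $Z_k$, and $\dist(Z_k,\Gamma_i)\ge2^{-k-2}$ for $i\ne k$. Consequently,
$$2\pi\int_{Z_k}|\cC f||dz|\ge2^{-k}\Big(\frac{4^k}2-2^{k+2}\|f\|_\infty|\Gamma|\Big),$$
and the right-hand side tends to infinity with $k$.\qed

\section{Conclusions}
The Carleson condition plays a different role in each of the basic theorems on matrix RH problems. Uniqueness does not depend on it: on every rectifiable contour the exact requirement is $n\le p$. The small-norm theorem and the Fredholm alternative for continuous jumps are each equivalent to it, and the constant supplied by the Neumann series in $L^2$ cannot be improved on any contour. For more regular jumps the condition can be dispensed with, and \eqref{dini} is the exact amount of regularity which makes this possible on all rectifiable contours.

Our necessity arguments use $n\ge2$ in an essential way, and we make no claim about scalar problems with continuous jumps. Also, apart from Remark \ref{inftyremark}, we have normalized the solution at a point off the contour.

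\appendix
\section{Two geometric estimates}\label{app}
For a single curve, the first lemma is a theorem of Meyer and David; see Theorem 4 of \cite{WZ2024}. We give the porosity argument in a form which applies to jump contours.

\begin{lemma}\label{meyerlemma}
Let $\Gamma$ be a rectifiable jump contour with $\int_\Gamma|z-a|^{-2}|dz|\le M/d(a)$ for all $a\in\C\setminus\Gamma$. Then $\Gamma$ is Carleson.
\end{lemma}
\begin{proof}
Let $K=6e^{18M}$. We claim that for each $a\notin\Gamma$ there is a point $a'$ with $|a'-a|\le Kd(a)$ and $d(a')\ge2d(a)$. Suppose not, and write $d=d(a)$. Then $\Gamma$ meets $D(b,2d)$ whenever $|b-a|\le Kd$. In particular $\diam\Gamma>6d$, and connectedness gives $|\Gamma\cap D(b,3d)|\ge d$ for all these $b$. If $|b-a|>3d$ and $z\in D(b,3d)$, then $|z-a|\le2|b-a|$. By Fubini's theorem,
$$2\pi d\log\frac K3\le\int_{3d<|b-a|<Kd}\frac{|\Gamma\cap D(b,3d)|}{|b-a|^2}\,dA(b)\le36\pi d^2\int_\Gamma\frac{|dz|}{|z-a|^2}\le36\pi Md.$$
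This contradicts the choice of $K$ and proves the claim.

Given a disk $D(z_0,r)$, pick $a_0\in D(z_0,r)\setminus\Gamma$ and put $a_{i+1}=a_i'$. Let $j$ be the first index with $d(a_j)\ge r$. Then $\sum_{i<j}d(a_i)\le2r$, so $|z-a_j|\le(2K+2)r$ on $D(z_0,r)$. The hypothesis at $a_j$ gives $|\Gamma\cap D(z_0,r)|\le(2K+2)^2Mr$.
\end{proof}

\begin{lemma}\label{potentiallemma}
If $\Gamma$ is a rectifiable jump contour and $\omega$ satisfies \eqref{dini}, then
$$\lim_{r\to0}\ \sup_{z\in\C}\int_{D(z,r)}\frac{\omega(d(\zeta))}{d(\zeta)\,|\zeta-z|}\,dA(\zeta)=0.$$
\end{lemma}
\begin{proof}
Put $t_k=2^{-k}$ and $c_k=\omega(t_k)t_k^{-1/2}$, so that $\sum_{k\ge1}c_k^2<\infty$. Let $r=t_{k_0}<\diam\Gamma$ with $k_0\ge1$, and fix $z$. For $k\ge k_0$, let $\Omega_k=\{t_{k+1}\le|\zeta-z|<t_k\}$ and let $l_k$ be the length of $\Gamma$ in the annulus $t_{k+3}\le|\zeta-z|<t_{k-1}$. The numbers
$$\ell_k=2^{-k}+\sum_{i\ge k_0}2^{-|k-i|}l_i,\qquad\theta_k=t_k^2/\ell_k$$
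satisfy $\ell_k\ge l_k$, $\sum\ell_k\le1+12|\Gamma|$, and $\theta_{k+1}\le\theta_k/2$.

Let $j\ge k+3$. Among the points of $\Gamma$ within distance $t_j$ of $\Omega_k$, choose a maximal $t_j$-separated set. The disks of radius $t_j/2$ about its points are disjoint, lie in the larger annulus, and each contain a length at least $t_j/2$ of $\Gamma$. The disks of radius $2t_j$ cover $\Omega_k\cap\{d\le t_j\}$. Hence this set has area at most $C\min(t_k^2,t_j\ell_k)$. The set $\Omega_k\cap\{t_{j+1}<d\le t_j\}$ therefore contributes to the integral at most
$$C\frac{\omega(t_j)}{t_jt_k}\min(t_k^2,t_j\ell_k)=C\,c_j\,\ell_k^{1/2}\,G_{jk},\qquad G_{jk}=\min\Big(\frac{\theta_k}{t_j},\frac{t_j}{\theta_k}\Big)^{1/2}.$$
Both $t_j$ and $\theta_k$ decrease at least by a factor $2$ at each step, so the row and column sums of $(G_{jk})$ are bounded by an absolute constant. The set $\Omega_k\cap\{d>t_{k+3}\}$ contributes at most $C\omega(t_k)$, and $\Gamma$ has area zero. By Schur's test, the integral is at most
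$$C\sum_{k\ge k_0}\omega(t_k)+C(1+|\Gamma|)^{1/2}\Big(\sum_{j\ge k_0}c_j^2\Big)^{1/2}.$$
This bound is independent of $z$ and tends to zero as $k_0\to\infty$.
\end{proof}

\end{document}
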